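\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Set of Waist Sizes of Cusps in\\ Hyperbolic 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams found the three smallest waist sizes of cusps in orientable hyperbolic 3-manifolds, the largest being $\sqrt[4]{2}$. We prove that the next three are realized uniquely by the complements of the knots $6_3$, $7_5$ and $7_6$, and we describe the whole set of waist sizes. There is a constant $w_\infty$, with $1.23<w_\infty<1.255$, below which waist sizes are isolated and come only from two-bridge knots and two-fold quotients of two-bridge links. Every number above $w_\infty$ is a waist size, and the waist sizes of one-cusped manifolds of finite volume are dense there. As an application, we lower the universal bound on the length of an unknotting tunnel in a 2-cusped manifold.
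\end{abstract}

\maketitle

\section{Introduction}

Expand a cusp of a hyperbolic 3-manifold as far as its interior stays embedded. The least translation length of a parabolic on its boundary is then called the waist size of the cusp. Adams introduced this invariant in \cite{A1}, where he showed that its least value, 1, occurs only for the figure-eight knot complement. In \cite{A2} he showed that just two other manifolds have a cusp of waist size at most $\sqrt[4]{2}$. They are the $5_2$ knot complement and the manifold m009, obtained by $(2,1)$-surgery on the Whitehead link, whose waist size is exactly $\sqrt[4]{2}$.

Here we continue that list and find where any such list must end. Theorem \ref{six} shows that exactly six manifolds have a cusp of waist size at most $1.23$, the new ones being the complements of $6_3$, $7_5$ and $7_6$. Theorem \ref{all} treats the whole range. Let $w_\infty^2$ be the distance from the origin to the Riley slice. A manifold with a cusp of waist size less than $w_\infty$ is a two-bridge knot complement or a two-fold quotient of a two-bridge link complement, and only finitely many occur below any smaller bound. On the other hand, every number greater than $w_\infty$ is a waist size, and the waist sizes of one-cusped manifolds of finite volume are dense in $[w_\infty,\infty)$. So $w_\infty$ is the first accumulation point of waist sizes, and we prove that $1.23<w_\infty<1.255$. We do not decide whether $w_\infty$ is itself a waist size, or whether infinitely many waist sizes lie below it. Section 5 gives an application to unknotting tunnels.

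Our proof of Theorem \ref{six} follows the plan of \cite{A2}, which is to cover a parameter region by sets on which two horoballs would overlap. We generate the horoballs by the Farey recursion of \cite{Bow} and \cite{ASWY}. We identify the manifolds using the classification of groups generated by two parabolics, which is due to Adams \cite{A4}, Agol, and Akiyoshi, Ohshika, Parker, Sakuma and Yoshida \cite{AOPSY}. Callahan \cite{Cal} earlier compared the waist size of a two-bridge knot with the parameter $z$ used below. Martin \cite{M1} observed from computer pictures that the complement of the Riley slice appears to contain a disk of radius greater than $3/2$, and Lemma \ref{bounds} proves this. He also studied the polynomials that send the parameter of a group to those of its subgroups \cite{M2}. For the related problems of small cusp volume and of realizing J{\o}rgensen numbers, see \cite{GHMTY} and \cite{YY}.

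We now fix notation. Manifolds are complete and orientable, and may have infinite volume. Given a cusp of $M=\HH^3/\Gamma$, conjugate $\Gamma$ so that the cusp lifts to $\infty$ and its shortest translation is the matrix $P$ below. For $z\neq0$ put
$$P=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad Q_z=\begin{pmatrix}1&0\\-z&1\end{pmatrix},\qquad G_z=\langle P,Q_z\rangle\subset PSL_2(\CC).$$
Write $c(\gamma)$ for the lower left entry of $\gamma$. If $c(\gamma)\neq 0$, then $\gamma$ sends the horoball above height $h$ to a horoball of diameter $1/(h|c(\gamma)|^2)$. Since $P$ translates by $1/h$ at height $h$, the waist size is
\begin{equation}\label{waist}
w=\inf\{|c(\gamma)| : \gamma\in\Gamma,\ c(\gamma)\neq0\}.
\end{equation}
The infimum is attained if the cusp has rank two. Shimizu's lemma says that in any discrete group containing $P$, either $c(\gamma)=0$ or $|c(\gamma)|\geq1$.

Any two parabolics with distinct fixed points are simultaneously conjugate to $P$ and $Q_z$ for a unique $z$, which we call their parameter. The parameter of $P$ and $\gamma P\gamma^{-1}$ is $c(\gamma)^2$. Let $\cF$ be the set of $z$ for which $G_z$ is discrete and freely generated by $P$ and $Q_z$. It contains every $z$ with $|z|\geq4$, and its interior $\cR$ is the Riley slice. Define
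$$w_\infty=\inf\{|z|^{1/2}: z\in\cF\}.$$
We will use the following two known results.

\begin{thm}[Theorem 1.3 of \cite{SS}]\label{SS}
Let $A$ and $B$ be noncommuting parabolics in a torsion-free Kleinian group $\Gamma$. If $\langle A,B\rangle$ is not free, it is the group of a hyperbolic two-bridge knot or link, and $\{A,B\}$ is the upper or lower meridian pair up to conjugation and inverses. Moreover, either $\langle A,B\rangle=\Gamma$, or the link has two components, the index is two, and $\HH^3/\Gamma$ is the complement of a rational link in $\mathbb{RP}^3$.
\end{thm}

\begin{thm}[\cite{KS}, \cite{KoS}, \cite{OM}]\label{Riley}
The set $\cR$ is connected and its closure is $\cF$. For $z\in\cR$, the group $G_z$ is geometrically finite and each of its parabolics is conjugate to a power of $P$ or $Q_z$. For each rational $s\in[0,1]$ there is a point of $\cF$ at which the loop of slope $s$ on the four-punctured sphere is parabolic.
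\end{thm}

\section{Horoballs Forced by Two Parabolics}

\begin{lemma}\label{closed}
The set $\cF$ contains every accumulation point of the set of $z$ for which $G_z$ is discrete. In particular, the infimum defining $w_\infty$ is attained.
\end{lemma}

\begin{proof}
Let $W$ range over the reduced words in $P$ and $Q_z$ that are not powers of $P$. Each $c(W)$ is a polynomial in $z$. For $z\in\cF$, the stabilizer of $\infty$ in $G_z$ is abelian and so equals $\langle P\rangle$. Hence $c(W)$ is not the zero polynomial. If distinct parameters $z_n$ of discrete groups converge to $z$, then $c(W)$ is nonzero at $z_n$ for large $n$. Shimizu's lemma gives $|c(W)|\geq1$ at $z_n$, and therefore at $z$. As this holds for all $W$, the group $G_z$ is discrete and free.
\end{proof}

Choose $x$ with $x^2=z$, and put
$$\iota=\begin{pmatrix}0&-1/x\\x&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad \widetilde G_z=\langle P,\iota,\sigma\rangle .$$
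The involution $\iota$ interchanges $P$ and $Q_z$, while $\sigma$ inverts both. So $\widetilde G_z$ normalizes $G_z$, and $\widetilde G_z=G_z\cdot\{1,\iota,\sigma,\iota\sigma\}$. Call $z$ \emph{admissible} if $G_z$ is discrete and torsion-free and
\begin{equation}\label{adm}
c(\gamma)=0\quad\text{or}\quad |c(\gamma)|\geq|z|^{1/2}\qquad\text{for all }\gamma\in\widetilde G_z .
\end{equation}
Replacing $z$ by $-z$ changes neither $G_z$ nor $\widetilde G_z$, and replacing $z$ by $\bar z$ gives their mirror images. We may therefore take an admissible parameter to lie in the closed first quadrant.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item Let $H$ be the horoball above height $|z|^{-1/2}$. Suppose that a torsion-free Kleinian group contains $G_z$ and preserves a family of horoballs with disjoint interiors that includes $H$ and $\iota H$. Then $z$ is admissible.
\item Let a cusp of $M=\HH^3/\Gamma$ have waist size $w$. Suppose that $w<w_\infty$ or that $M$ has finite volume. Then $M$ has finite volume, and after conjugation $\Gamma$ contains $G_z$ for an admissible $z$ with $|z|=w^2$. The parabolics $P$ and $Q_z$ are conjugate in $\Gamma$.
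\item Any $z\in\cF$ with $|z|=w_\infty^2$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $\gamma H$ with $\gamma\in\widetilde G_z$ is a $G_z$-translate of $H$ or $\iota H$, so it belongs to the family. If $c(\gamma)\neq0$, its diameter $|z|^{1/2}/|c(\gamma)|^2$ is at most $|z|^{-1/2}$. This is (\ref{adm}).

In (2), if $w<w_\infty$, choose $\gamma\in\Gamma$ with $0<|c(\gamma)|<w_\infty$. Then $\langle P,\gamma P\gamma^{-1}\rangle$ is discrete but not free, so $M$ has finite volume by Theorem \ref{SS}. In either case, some $g\in\Gamma$ attains the infimum (\ref{waist}). Conjugate by a translation so that $g(\infty)=0$. Then $gPg^{-1}=Q_z$ with $z=c(g)^2$, and $gH=\iota H$. Now apply (1) to the lifts of the maximal cusp.

In (3), let $\gamma\in\widetilde G_z$ have $c(\gamma)\neq0$. Then $P$ and $\gamma P\gamma^{-1}$ are noncommuting elements of the discrete free group $G_z$. Hence $c(\gamma)^2\in\cF$, and $|c(\gamma)|^2\geq|z|$.
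\end{proof}

To apply (\ref{adm}) we need a supply of elements of $\widetilde G_z$. The next lemma is the recursion for elliptic generators from \cite{ASWY}. For Farey neighbors $r=a/b$ and $s=a'/b'$, write $r\oplus s=(a+a')/(b+b')$ and $r\ominus s=(a-a')/(b-b')$.

\begin{lemma}\label{farey}
For each rational $s\in[0,1]$ there is a matrix $R_s$ in $\widetilde G_z$ of trace zero whose entry $\phi_s=c(R_s)$ is determined by
$$\phi_{0/1}=x,\qquad \phi_{1/1}=ix,\qquad \phi_{1/0}=0,\qquad \phi_{r\oplus s}=\phi_r\phi_s-\phi_{r\ominus s}.$$
\end{lemma}

\begin{proof}
Consider triples $(A,B,C)$ in $SL_2(\CC)$ of trace zero with $ABC=P$. For such a triple, $\tr(BC)=\tr(A^{-1}P)=-c(A)$ and $\tr(AB)=-c(C)$. The identities $B^{-1}=-B$ and $BC+CB=\tr(BC)I$, with the analogous identity for $A$ and $B$, give
$$BCB^{-1}=c(A)B-C,\qquad B^{-1}AB=c(C)B-A.$$
Both $(A,BCB^{-1},B)$ and $(B,B^{-1}AB,C)$ are again such triples. Start with $(\iota,\iota\sigma,\sigma P)$, labelled $(0/1,1/1,1/0)$, and make the first move to reach a triple labelled $(0/1,1/2,1/1)$. Repeating the two moves reaches every rational in $(0,1)$.
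\end{proof}

The element $R_sP$ has trace $\phi_s$, and its square represents the loop of slope $s$ on the four-punctured sphere. Killing that loop gives the group of the two-bridge knot or link $K(s)$. Thus, when $K(s)$ is hyperbolic, its group is conjugate to $G_z$ for some $z\neq0$ at which $\phi_s$ vanishes, with $P$ and $Q_z$ meridians. See \cite{ASWY} or Sections 2--4 of \cite{LS} for these facts.

The recursion gives $\phi_{1/2}=iz$ and the following, which defines the polynomials $f_s$.
{\small
$$\begin{array}{ll}
\phi_{1/3}=ixf_{1/3}, & f_{1/3}=z-1,\\
\phi_{2/5}=-xf_{2/5}, & f_{2/5}=z^2-z+1,\\
\phi_{3/7}=-ixf_{3/7}, & f_{3/7}=z^3-z^2+2z-1,\\
\phi_{3/8}=-izf_{3/8}, & f_{3/8}=z(z^2-2z+2),\\
\phi_{5/12}=izf_{5/12}, & f_{5/12}=(z-1)(z^2+1)(z^2-z+2),\\
\phi_{5/13}=ixf_{5/13}, & f_{5/13}=z^6-3z^5+5z^4-4z^3+2z^2-z+1,\\
\phi_{7/17}=-ixf_{7/17}, & f_{7/17}=z^8-3z^7+7z^6-10z^5+11z^4-10z^3+6z^2-4z+1,\\
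\phi_{7/18}=-izf_{7/18}, & f_{7/18}=(z-1)(z^3-2z^2+3z-1)(z^4-z^3+z^2+1),\\
\phi_{8/19}=xf_{8/19}, & f_{8/19}=z^9-3z^8+8z^7-13z^6+17z^5-17z^4+12z^3-6z^2+z+1.
\end{array}$$}
We need three further polynomials:
$$h_1=z^2+1,\qquad h_2=z(z^2+2),\qquad h_3=f_{2/5}^2\,(zf_{2/5}^2-2).$$
From now on, $R=1.513$.

\begin{lemma}\label{ineq}
Let $z$ be admissible with $|z|\leq R$. Then $|z|\geq1$, and at $z$:
\begin{enumerate}
\item each of $f_{1/3},f_{2/5},f_{3/7},f_{5/13},f_{7/17},f_{8/19}$ is zero or has modulus at least $1$;
\item each of $f_{3/8},f_{5/12},f_{7/18},h_1,h_2,h_3$ is zero or has modulus greater than $0.81$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying (\ref{adm}) to $R_{1/2}$ gives $|z|\geq 1$, and applying it to the other $R_s$ of odd denominator gives (1). The matrix $U=R_sP$ has $\tr U=c(U)=\phi_s$. So by the Cayley--Hamilton theorem,
$$c(U^3)=\phi_s(\phi_s^2-1),\qquad c(U^4)=\phi_s^2(\phi_s^2-2).$$
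For $s=1/2$ these are $-izh_1$ and $zh_2$, and for $s=2/5$ the second is $zh_3$. Thus for each $F$ in (2), some $\gamma\in\widetilde G_z$ has $|c(\gamma)|=|zF(z)|$. By (\ref{adm}), either $F(z)=0$ or $|F(z)|\geq R^{-1/2}>0.81$.
\end{proof}

\section{Waist Sizes at Most 1.23}

Table \ref{zeros} lists the zeros that cannot be read off from the formulas above. For $s=3/7$, $5/13$, $7/17$ and $8/19$, let $z_s$ be the first zero in its row, with positive imaginary part. Their moduli are $1.3247$, $1.4656$, $1.4943$ and $1.5042$ to four places. Also put
$$z_{2/5}=\tfrac12(1+\sqrt{-3}),\qquad z_{3/8}=1+i,\qquad z_{5/12}=\tfrac12(1+\sqrt{-7}).$$

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l}
$f_{3/7}$ & $0.2151\pm1.3071i,\ \ 0.5698$\\
$f_{5/13}$ & $0.8412\pm1.2001i,\ \ 0.9170\pm0.5924i,\ \ -0.2582\pm0.5692i$\\
$f_{7/17}$ & $0.6350\pm1.3526i,\ \ 0.2880\pm1.1390i,\ \ -0.2080\pm0.8342i,\ \ 0.3640,\ \ 1.2060$\\
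$f_{7/18}$ & $0.7849\pm1.3071i,\ \ 0.8518\pm0.9113i,\ \ -0.3518\pm0.7203i,\ \ 0.4302,\ \ 1$\\
$f_{8/19}$ & $0.4414\pm1.4380i,\ \ 0.3709\pm1.0999i,\ \ -0.0961\pm1.1672i,$\\
 & $0.9151\pm0.2714i,\ \ -0.2625$\\
$zf_{2/5}^2-2$ & $0.7202\pm1.3358i,\ \ -0.3333\pm0.7728i,\ \ 1.2261$
\end{tabular}
\medskip
\caption{Zeros, with real and imaginary parts correct to within $10^{-4}$.}
\label{zeros}
\end{table}

The following lemma lets us bound a polynomial on a whole disk by evaluating it once.

\begin{lemma}\label{disk}
Let $F$ be a polynomial with zeros $\alpha_1,\dots,\alpha_n$, repeated by multiplicity, and suppose $F(p)\neq0$. Let $m$ be the mean of the $\alpha_j$ with weights $|p-\alpha_j|^{-2}$. If $|z-m|\leq|p-m|$, then $|F(z)|\leq|F(p)|$.
\end{lemma}

\begin{proof}
The inequality of arithmetic and geometric means gives
$$\left|\frac{F(z)}{F(p)}\right|^{2/n}\leq\frac1n\sum_{j=1}^n\frac{|z-\alpha_j|^2}{|p-\alpha_j|^2}.$$
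The right side has the form $a|z-m|^2+b$ with $a>0$, and it equals 1 at $z=p$.
\end{proof}

\begin{lemma}\label{cover}
An admissible parameter in the closed first quadrant with $|z|\leq R$ is one of the seven numbers $z_s$.
\end{lemma}

\begin{proof}
Write $z=re^{i\theta}$ with $1\leq r\leq R$, and measure $\theta$ in degrees. By a box we mean a product of an $r$-interval and a $\theta$-interval. We cover $[1,R]\times[0,90]$ by boxes, on each of which one polynomial is smaller than Lemma \ref{ineq} allows a nonzero value to be.

On $[1,R]\times[0,40]$ we have $r<2\cos\theta$, so $|f_{1/3}|<1$.

Next, with $\tau=\cos\theta$,
$$\frac{|f_{2/5}|^2-1}{r}=r^3-r-2(r^2+1)\tau+4r\tau^2 .$$
For $r\geq1$ the right side is convex in each of $r$ and $\tau$, so it is negative on a box if it is negative at the corners. It equals $4\tau(\tau-1)$ at $r=1$, and it is less than $-0.02$ at the outer corners of each of the boxes
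\begin{gather*}
[1,1.35]\times[40,53],\qquad [1,1.45]\times[53,63],\qquad [1,1.425]\times[63,67.3],\\
[1,1.39]\times[67.3,71],\qquad [1,1.14]\times[71,85].
\end{gather*}
Hence $|f_{2/5}|<1$ on these five boxes.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{l|c|c|c|c|c|c|c}
$F$ & $r$ & $\theta$ & $p$ & $|F(p)|$ & $m$ & $|p-m|$ & $d$\\ \hline
$f_{3/8}$ & $[1.35,R]$ & $[40,53]$ & $0.9+1.21i$ & 0.776 & $0.977+0.956i$ & 0.266 & 0.261\\
$f_{5/13}$ & $[1.45,R]$ & $[53,58]$ & $0.78+1.28i$ & 0.877 & $0.834+1.171i$ & 0.121 & 0.116\\
$f_{7/18}$ & $[1.45,R]$ & $[58,60]$ & $0.715+1.28i$ & 0.787 & $0.781+1.276i$ & 0.067 & 0.060\\
$h_3$ & $[1.45,R]$ & $[60,63]$ & $0.65+1.32i$ & 0.787 & $0.706+1.302i$ & 0.059 & 0.051\\
$f_{7/17}$ & $[1.425,R]$ & $[63,67.3]$ & $0.581+1.398i$ & 0.964 & $0.619+1.332i$ & 0.076 & 0.073\\
$f_{5/12}$ & $[1.39,R]$ & $[67.3,71]$ & $0.59+1.395i$ & 0.799 & $0.489+1.297i$ & 0.140 & 0.137\\
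$f_{8/19}$ & $[1.44,R]$ & $[71,75]$ & $0.38+1.46i$ & 0.980 & $0.432+1.412i$ & 0.071 & 0.064\\
$f_{3/7}$ & $[1.14,1.44]$ & $[71,75]$ & $0.39+1.47i$ & 0.985 & $0.224+1.256i$ & 0.271 & 0.267\\
$f_{3/7}$ & $[1.14,R]$ & $[75,85]$ & $0.39+1.47i$ & 0.985 & $0.224+1.256i$ & 0.271 & 0.268\\
$h_2$ & $[1.3,R]$ & $[85,90]$ & $0.14+1.51i$ & 0.753 & $1.387i$ & 0.186 & 0.178\\
$h_1$ & $[1,1.3]$ & $[85,90]$ & $1.33i$ & 0.769 & $0.961i$ & 0.369 & 0.353
\end{tabular}
\medskip
\caption{The remaining boxes. The last four columns are correct to within $0.001$.}
\label{boxes}
\end{table}

The rest of the region is covered by the boxes in Table \ref{boxes}. Each row gives a polynomial $F$, a point $p$, the weighted mean $m$ of Lemma \ref{disk}, and the greatest distance $d$ from $m$ to a corner of the box. The distance to $m$ is convex in $r$ and increases with $|\theta-\arg m|$, so its maximum on the box is $d$. In every row $d<|p-m|$, and so $|F|\leq|F(p)|$ on the box. In every row, too, $|F(p)|$ is below the relevant bound of Lemma \ref{ineq}.

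It follows that $z$ is a zero of the polynomial belonging to a box that contains it. The boxes of $f_{7/18}$ and $h_3$ contain no such zero, since the first zeros in the corresponding rows of Table \ref{zeros} have moduli greater than $1.517$ and the others have moduli less than $1.3$. The other boxes yield only the seven numbers $z_s$ and the numbers $1$, $i$ and $i\sqrt2$. Since $\tr(PQ_z)=2-z$ and $\tr[P,Q_z]=2+z^2$, the last three give groups with torsion.
\end{proof}

\begin{lemma}\label{geometric}
For each of the seven slopes, $G_{z_s}$ is the group of $K(s)$ or of its mirror image.
\end{lemma}

\begin{proof}
The group of $K(s)$ is $G_\zeta$ for some zero $\zeta\neq 0$ of $f_s$. We must show that $\zeta$ is $z_s$ or $\bar z_s$. For $s=2/5$ and $3/8$ there is no other choice. For $s=5/12$ the other zeros, $1$ and $\pm i$, give torsion.

In the remaining four cases $K(s)$ is a knot, and all other zeros of $f_s$ have modulus less than $1.3$. The meridians $P$ and $Q_\zeta$ are conjugate up to inversion, so the waist size of $K(s)$ is at most $|\zeta|^{1/2}$. If $|\zeta|<1.3$, then Lemmas \ref{reduce} and \ref{cover} show that the knot group contains a copy of the figure-eight knot group $G_{z_{2/5}}$ or its mirror image. By Theorem \ref{SS} the two groups are equal, which is false.
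\end{proof}

\begin{lemma}\label{bounds}
We have $1.513<w_\infty^2<1.575$, and hence $1.23<w_\infty<1.255$.
\end{lemma}

\begin{proof}
A point of $\cF$ of least modulus is admissible by Lemma \ref{reduce}. None of the groups $G_{z_s}$ is free, so Lemma \ref{cover} gives the lower bound.

By Theorem \ref{Riley}, there is a point $z\in\cF$ at which $(R_{5/12}P)^2$ is parabolic. There $\phi_{5/12}=\pm2$, so $z$ or $\bar z$ satisfies
$$z^6-2z^5+4z^4-4z^3+3z^2-2z-2i=0.$$
To four places, one root is $0.5597+1.4711i$, of modulus $1.5739$. The other five lie within $0.01$ of $1.18+0.25i$, $0.75-1.06i$, $0.15-1.37i$, $-0.25+1.07i$ and $-0.38-0.37i$. So $|z|<1.575$.
\end{proof}

\begin{thm}\label{six}
Exactly six orientable hyperbolic 3-manifolds have a cusp of waist size at most $1.23$. They are m009 and the complements of five knots, with the following waist sizes, rounded to four places.
$$\begin{array}{c|cccccc}
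\text{manifold} & 4_1 & 5_2 & \mathrm{m009} & 6_3 & 7_5 & 7_6\\ \hline
s & 2/5 & 3/7 & 5/12 & 5/13 & 7/17 & 8/19\\
w=|z_s|^{1/2} & 1 & 1.1510 & 1.1892 & 1.2106 & 1.2224 & 1.2264
\end{array}$$
\end{thm}

\begin{proof}
Suppose a cusp of $M=\HH^3/\Gamma$ has waist size $w\leq1.23$. Then $w<w_\infty$ and $w^2<R$. By Lemmas \ref{reduce} and \ref{cover}, we may assume that $\Gamma$ contains some $G_{z_s}$ with $|z_s|=w^2$. If $s$ is $3/8$ or $5/12$, then $w=\sqrt[4]{2}$, and $M$ is m009 by \cite{A2}. Otherwise $K(s)$ is the knot shown in the table, and $M$ is its complement by Lemma \ref{geometric} and Theorem \ref{SS}.

Conversely, m009 has waist size $\sqrt[4]{2}$ by \cite{A2}, and each of the five knots has waist size at most $|z_s|^{1/2}<1.23$. The six manifolds are distinct, so the first paragraph shows that each has the waist size stated.
\end{proof}

\section{The Set of All Waist Sizes}

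We now show that above $w_\infty$ there are no restrictions.

\begin{lemma}\label{realize}
For every $w>w_\infty$ there is a torsion-free geometrically finite group $\Gamma_0$ with compact conformal boundary whose only cusp has rank two and waist size $w$.
\end{lemma}

\begin{proof}
Let $E$ be the free product $\langle P\rangle*\langle\iota\rangle\cong\ZZ*\ZZ_2$, and let $E_z$ be its image in $\widetilde G_z$. Take $z\in\cR$ and $\gamma\in E\setminus\langle P\rangle$. Then $P$ and $\gamma P\gamma^{-1}$ are noncommuting elements of $G_z$, so $c(\gamma)^2\in\cF$. Also $c(\gamma)^2$ is a polynomial in $z$. Hence $\log|c(\gamma)|$ is a positive harmonic function on $\cR$. By Harnack's inequality, the function
$$\omega(z)=\inf\{|c(\gamma)|:\gamma\in E\setminus\langle P\rangle\}$$
is continuous on $\cR$. It satisfies $w_\infty\leq\omega(z)\leq|z|^{1/2}$, so its infimum is $w_\infty$ by Theorem \ref{Riley}.

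The entries $c_k=c(\iota P^{n_1}\iota\cdots P^{n_{k-1}}\iota)$, with all $n_j\neq0$, satisfy $c_{k+1}=n_kxc_k-c_{k-1}$, where $c_0=0$ and $c_1=x$. They increase in modulus when $|x|\geq2$, so $\omega(z)=|z|^{1/2}$ for $|z|>4$. Since $\cR$ is connected, we can fix $z\in\cR$ with $\omega(z)=w$.

Because $G_z$ is geometrically finite, its finite limit points lie in a strip $|\im\zeta|\leq B$. The strip contains $h(\infty)$ for every $h\in E\setminus\langle P\rangle$. Put $L=2B+4$, let $T(\zeta)=\zeta+iL$, and let $\Gamma_1=\langle E_z,T\rangle$. Up to multiplication by powers of $T$ on both sides, an element of $\Gamma_1$ outside $\langle P,T\rangle$ has the form
$$\gamma=g_1T^{n_1}g_2\cdots T^{n_{k-1}}g_k,\qquad g_j\in E\setminus\langle P\rangle,\quad n_j\neq0.$$
We claim that $|c(\gamma)|\geq w$ and $|\im\gamma(\infty)|\leq B+1$. This is clear for $k=1$. For $k>1$, write $\gamma=gT^n\gamma'$ and put $u=T^n\gamma'(\infty)-g^{-1}(\infty)$. By induction $|u|\geq L-2B-1>1$, and the claim follows from
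$$c(\gamma)=c(g)c(\gamma')u,\qquad \gamma(\infty)-g(\infty)=-\frac{1}{c(g)^2u}.$$

Thus $\Gamma_1$ is discrete, it is the free product $\langle P,T\rangle*\langle\iota\rangle$, and the infimum (\ref{waist}) for $\Gamma_1$ is $w$. The isometric circles of $E_z$ lie in $|\im\zeta|\leq B+1$. So by the Klein--Maskit combination theorem \cite{Mas}, $\HH^3/\Gamma_1$ is obtained from $\HH^3/E_z$ by removing the images of the two half-spaces $|\im\zeta|>L/2$ and gluing the new boundaries by $T$. This closes the only cusp of $\HH^3/E_z$ into a cusp of rank two. Hence $\Gamma_1$ is geometrically finite with compact conformal boundary.

Let $\Gamma_0$ be the kernel of the map $\Gamma_1\to\ZZ_2$ that sends $P$ to $0$ and both $T$ and $\iota$ to $1$. Every torsion element of $\Gamma_1$ is conjugate to $\iota$, so $\Gamma_0$ is torsion-free. Since $\Gamma_1=\Gamma_0\cup T\Gamma_0$, the group $\Gamma_0$ has one cusp and the same infimum (\ref{waist}). The cusp subgroup is $\langle P,T^2\rangle$, with shortest translation $P$. So the waist size is $w$.
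\end{proof}

To pass to finite volume, we use the following result of Brooks \cite{Br}.

\begin{thm}\label{Brooks}
A torsion-free geometrically finite group with nonempty compact conformal boundary has arbitrarily small quasiconformal deformations whose conformal boundaries carry circle packings with triangular interstices.
\end{thm}

This is contained in the proof of Theorem 2 of \cite{Br}. It is written out for convex cocompact groups in Section 2 of \cite{FPS}, and we recall the argument to show that a rank two cusp does not affect it. Pack the compact conformal boundary with finitely many circles, leaving triangles and quadrilaterals. By Brooks's results, an arbitrarily small change of modulus makes a quadrilateral packable with triangular interstices. Choose such a Beltrami coefficient on each quadrilateral, spread it by the group generated by the given group and the reflections in the circles, and solve the Beltrami equation.

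\begin{lemma}\label{dense}
Every $w>w_\infty$ is a limit of waist sizes of one-cusped manifolds of finite volume.
\end{lemma}

\begin{proof}
Take $\Gamma_0$ as constructed in Lemma \ref{realize}. Let $\Gamma_2$ be a $K$-quasiconformal deformation given by Theorem \ref{Brooks}, normalized to fix $0$, $1$ and $\infty$. For $K$ near 1, the shortest translation in its cusp subgroup $\Lambda$ is still $P$. Scaling the Beltrami coefficient gives a holomorphic family of deformations over the unit disk. On this disk each $\log|c(\gamma)|$, for $\gamma$ not fixing $\infty$, is harmonic and nonnegative by Shimizu's lemma. Harnack's inequality shows that the waist size $w'$ of $\Gamma_2$ lies between $w^{1/K}$ and $w^K$.

Lift the packing to the sphere. For each interstice, add the dual circle through its three vertices. Removing the half-spaces over all of these circles leaves a $\Gamma_2$-invariant right-angled polyhedron $\Pi$; compare Section 3 of \cite{FPS}. The half-spaces cover the conformal boundary except for the finitely many points of tangency, which become ideal vertices, so $\Pi/\Gamma_2$ has finite volume. Let $W$ be the group generated by reflections in the faces of $\Pi$. Then $\Gamma^*=W\rtimes\Gamma_2$ is a lattice in the full isometry group of $\HH^3$. The circles have bounded radii, so $\Pi$ contains a horoball at $\infty$, and the stabilizer of $\infty$ in $\Gamma^*$ is $\Lambda$.

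Let $H$ be the maximal horoball for $\Gamma_2$ at $\infty$. Only finitely many double cosets $\Lambda\gamma\Lambda$ in $\Gamma^*$ have $\gamma H\cap H\neq\emptyset$. For each one not contained in $\Gamma_2$, write $\gamma=u\gamma_2$ with $1\neq u\in W$ and $\gamma_2\in\Gamma_2$. By Selberg's lemma and residual finiteness, $\Gamma^*$ has a torsion-free, orientation-preserving normal subgroup $N$ of finite index that contains none of these elements $u$. Put $\Gamma_3=(N\cap W)\rtimes\Gamma_2$. This is a torsion-free orientation-preserving lattice that misses those double cosets. Its cusp at $\infty$ therefore has waist size $w'$.

Now fill all the other cusps of $\HH^3/\Gamma_3$ along slopes whose lengths tend to infinity. By Thurston's Dehn surgery theorem, the resulting one-cusped manifolds converge geometrically to $\HH^3/\Gamma_3$, and their cusp subgroups converge to $\Lambda$. An element with $1\leq|c(\gamma)|\leq w'+1$ can be moved into a fixed compact subset of $PSL_2(\CC)$ by multiplying on both sides by the cusp subgroup. Hence the infima (\ref{waist}) converge to $w'$. Finally, let $K$ tend to 1.
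\end{proof}

\begin{thm}\label{all}
The constant $w_\infty$ lies between $1.23$ and $1.255$ and has the following properties.
\begin{enumerate}
\item An orientable hyperbolic 3-manifold with a cusp of waist size $w<w_\infty$ has finite volume and one cusp. It is either a two-bridge knot complement, or the complement of a rational knot in $\mathbb{RP}^3$, double covered by a two-bridge link complement. In both cases $w^2=|z|$, where $z$ is the parameter of the upper or lower meridian pair of the two-bridge knot or link.
\item For each $w_0<w_\infty$, only finitely many manifolds have a cusp of waist size at most $w_0$.
\item Every $w>w_\infty$ is the waist size of a rank two cusp.
\item The waist sizes of one-cusped manifolds of finite volume are dense in $[w_\infty,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
The bounds are Lemma \ref{bounds}. For (1), Lemma \ref{reduce} gives a subgroup $G_z$ of the fundamental group $\Gamma$ with $|z|=w^2$. It is not free, so Theorem \ref{SS} applies. Every cusp of $\HH^3/G_z$ has $P$ or $Q_z$ as a meridian, and these are conjugate in $\Gamma$. So $\HH^3/\Gamma$ has only one cusp, and the two cases of Theorem \ref{SS} are the two cases stated.

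For (2), the annulus $1\leq|z|\leq w_0^2$ is compact and misses $\cF$. By Lemma \ref{closed}, it contains only finitely many parameters of discrete groups. In (1), $\Gamma$ lies between the lattice $G_z$ and its normalizer, which is a finite extension. So each parameter accounts for finitely many manifolds.

Parts (3) and (4) are Lemmas \ref{realize} and \ref{dense}.
\end{proof}

\section{An Application}

An unknotting tunnel is a properly embedded arc whose exterior is a genus two handlebody. Let $M$ be a two-cusped manifold of finite volume, with a choice of cusps that have disjoint interiors. Suppose that the shortest translation on each cusp boundary has length at least $w$. Adams showed in Theorem 4.4 of \cite{A3} that any unknotting tunnel is isotopic to a vertical geodesic whose length outside the cusps is less than $\ln(4/w^2)$. In \cite{A2} he deduced the universal bound $\ln(2^{7/4})=1.213\dots$, which we can now lower.

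\begin{corollary}
In a two-cusped hyperbolic 3-manifold of finite volume, the cusps can be chosen with disjoint interiors so that every unknotting tunnel is isotopic to a vertical geodesic of length less than $\ln(4/1.513)<0.973$.
\end{corollary}

\begin{proof}
Expand the two cusps together, keeping their shortest translations of equal length $w$, until the first tangency occurs. If $w^2>R$, we are done. Suppose that $w^2\leq R$. Then $w<w_\infty$, so neither cusp touches itself, by Theorem \ref{all}(1). The two cusps therefore touch each other.

Lift the tangency to a pair of horoballs, and let $z$ be the parameter of their shortest translations. Then $|z|=w^2$, and $z$ is admissible by Lemma \ref{reduce}(1). By Lemmas \ref{cover} and \ref{geometric} and Theorem \ref{SS}, the two-cusped manifold $M$ is covered with degree at most two by the complement of $K(3/8)$ or $K(5/12)$. These have volumes $3.66\dots$ and $5.33\dots$. Every two-cusped manifold has volume at least $3.66$ by \cite{Ag}, so the degree is one.

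The only unknotting tunnels of a two-component two-bridge link are the upper and lower ones \cite{AR}. By Theorem \ref{SS}, one of them passes through the point of tangency, and so has length 0. Since $3^2\equiv1\pmod 8$ and $5^2\equiv1\pmod{12}$, each of the two links has a symmetry that interchanges the tunnels. It preserves our pair of equal cusps, so the other tunnel also has length 0.
\end{proof}

\end{document}
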